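\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{fullpage}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem{notation}[equation]{Notation}
\newtheorem{dfn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\XX}{\mathcal X}
\newcommand{\wh}{\widehat}
\newcommand{\til}{\widetilde}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\lcm}{\operatorname*{lcm}}
\newcommand{\h}{^{\mathrm h}}

\title{A sharp local-global bound for the index of a variety over a semi-global field}
\author{Claude}
\date{Autonomous unpublished manuscript}

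\begin{document}

\thanks{\textit{Mathematics Subject Classification} (2020): Primary 14C25, 14G12, 14H25; Secondary 11E72, 12G05.
\textit{Key words and phrases.} Zero-cycles, index, local-global principles, semi-global fields, patching.}

\begin{abstract}
Consider a smooth variety over the function field of a curve over a complete discretely valued field, and suppose that its rational points satisfy the local-global principle for patches over every finite separable extension. We prove that its index divides the square of the least common multiple of its local indices, in all characteristics and for all normal models. The exponent two is optimal over every such function field. This answers a question of Colliot-Th\'el\`ene, Harbater, Hartmann, Krashen, Parimala and Suresh. It also gives a negative answer to the question, raised by the last five of these authors, whether the index always equals the least common multiple.
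\end{abstract}

\maketitle

\section{Introduction}

The index of a variety is the greatest common divisor of the degrees of its closed points. If rational points on the variety can be detected locally, both over the ground field and over its finite extensions, one expects the index to be governed by local data too. Over number fields, results of this kind go back to Liang \cite{Liang}. We determine how far the expectation is correct over a \emph{semi-global field} $F$, that is, the function field of a curve over a complete discretely valued field.

Patching attaches finitely many overfields to a normal model of $F$. There is a field $F_P$ for each $P$ in a chosen finite set $\mc P$ of closed points of the closed fiber, and a field $F_U$ for each connected component $U$ of the complement. Let $Z$ be an $F$-scheme of finite type that satisfies the corresponding local-global principle for rational points over all finite separable extensions of $F$. Write $i(Z)$ for its separable index, which is the usual index if $Z$ is smooth. Write $i_P$ and $i_U$ for the separable indices over $F_P$ and $F_U$, and $m$ for their least common multiple. Then $m$ divides $i(Z)$. Colliot-Th\'el\`ene, Harbater, Hartmann, Krashen, Parimala and Suresh proved that $i(Z)$ divides some power of $m$, and asked for a bound on the exponent \cite[Theorem~3.4, and the discussion after Corollary~3.6]{Zero}. The last five of them showed that $i(Z)$ divides the product of all the local indices, provided that the residue characteristic is zero and the components of the closed fiber are unibranched at the points of $\mc P$ \cite[Section~2.2]{Kampen}. The resulting exponent grows with the number of patches. They asked whether in fact $i(Z)=m$.

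We answer both questions. Each branch $\wp$ of the closed fiber at a point $P\in\mc P$ lies on some $U$ and gives a common overfield $F_\wp$ of $F_P$ and $F_U$. Let $i_\wp$ be the separable index over that field. With no hypothesis on the characteristic or the model, we show (Theorem~\ref{main}) that
\[
i(Z)\ \Big|\ \lcm_\wp\bigl(i_\wp\cdot\lcm(i_P,i_U)\bigr).
\]
In particular, $i(Z)$ divides $\lcm_P(i_P)\cdot\lcm_U(i_U)$, and hence divides $m^2$. The same bound holds for the overfields attached to all points of the closed fiber, also over an excellent henselian base (Theorems~\ref{points} and~\ref{henselian}).

The bound cannot be improved. The triples of positive integers that occur as $(\lcm_P i_P,\ \lcm_U i_U,\ i(Z))$ are exactly the $(a,b,c)$ with $\lcm(a,b)\mid c\mid ab$, and all of them occur for projective homogeneous varieties (Theorem~\ref{triples}). For example, if $p$ is odd there is such a variety over $\mathbb Q_p(x)$ with local indices $2$ and index $4$. Moreover, over \emph{every} semi-global field, including $\mathbb C((t))(x)$, there is a torsor under a torus that satisfies the hypothesis and has $i(Z)=m^2>1$ (Theorem~\ref{every}).

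The bound in \cite{Kampen} comes from descending extensions of $F_P$ to $F$, and it is shown there that such descent fails in general. We instead enlarge the local extensions by \'etale algebras over which $Z$ has points and whose degree is a multiple of $i(Z)$. These can be chosen to cancel the mismatch along the branches, so that the enlarged algebras patch. For the examples, we join $P$ to a generic point of the closed fiber by a path of monomial valuations. Norm equations force a certain partial sum of local degrees to be constant modulo $c$ along this path, and comparing the two ends gives the lower bound. The point of view of studying zero-cycles through the fields over which a variety has points, rather than through the points themselves, is that of Chernousov and Merkurjev \cite{CM}.

Section~\ref{descent sec} provides the descent statements and the basic modification along a branch. Section~\ref{lgp sec} proves the upper bounds, first for patches and points and then in the henselian case. Section~\ref{sharp sec} constructs the examples.

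\section{Descent results}\label{descent sec}

We use the setting of \cite{Zero}.

\begin{notation}\label{basic}
Let $T$ be a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and residue field $k$. Let $F$ be a one-variable function field over $K$. Let $\XX$ be a \emph{normal model} of $F$, meaning a normal flat projective $T$-curve with function field $F$, and let $X$ be its closed fiber.

For a point $P\in X$, closed or not, $R_P$ denotes the local ring of $\XX$ at $P$ and $k(P)$ its residue field. The henselization $R_P\h$ and the completion $\wh R_P$ have fraction fields $F_P\h\subseteq F_P$. A \emph{branch} at a closed point $P$ is a height one prime $\wp$ of $\wh R_P$ containing $t$, and $F_\wp$ is the completion of $F_P$ at $\wp$. For a non-empty connected affine open $U\subset X$, let $\wh R_U$ be the $t$-adic completion of $\bigcap_{P\in U}R_P$, and let $F_U$ be its fraction field.

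A \emph{patching set} is a finite set $\mc P$ of closed points that meets every irreducible component of $X$. We then write $\mc U$ for the set of connected components of $X\smallsetminus\mc P$, and $\mc B$ for the set of branches at points of $\mc P$. A branch $\wp\in\mc B$ determines a point $P=P(\wp)\in\mc P$, a generic point $\eta=\eta(\wp)$ of $X$, and the element $U=U(\wp)\in\mc U$ containing $\eta$. There are inclusions $F_P\subset F_\wp$ and $F_U\subset F_\eta\subset F_\wp$.
\end{notation}

We rely on three known results.

\begin{itemize}
\item[(P)] \emph{Patching} (\cite{HH}; \cite[Proposition~3.7 and Example~2.7]{Refine}). Base change is an equivalence of tensor categories from finite dimensional $F$-vector spaces to systems of finite dimensional $F_\xi$-vector spaces $V_\xi$, for $\xi\in\mc P\cup\mc U$, equipped with isomorphisms $V_{P(\wp)}\otimes F_\wp\cong V_{U(\wp)}\otimes F_\wp$ for $\wp\in\mc B$. The same therefore holds for \'etale algebras, and for finite modules over a given \'etale $F$-algebra.
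\item[(S)] \emph{Spreading out} (\cite[Proposition~5.8]{Torsors}). Let $\eta$ be a generic point of $X$. An $F$-scheme of finite type with an $F_\eta$-point has an $F_U$-point for some affine open $U\ni\eta$ that meets only one irreducible component of $X$.
\item[(A)] \emph{Artin approximation} (\cite[Theorem~1.10]{Artin}). Let $R$ be the henselization at a prime of an algebra of finite type over an excellent discrete valuation ring. Every solution in $\wh R$ of a system of polynomial equations over $R$ is a limit of solutions in $R$. On clearing denominators, it follows that a scheme of finite type over the fraction field of $R$ has a rational point if it has one over the fraction field of $\wh R$.
\end{itemize}

In Sections~\ref{descent sec} and~\ref{lgp sec}, $Z$ is an $F$-scheme of finite type. The arguments depend only on the class of fields over which $Z$ has a point. We may thus replace $Z$ by the disjoint union of the members of a finite affine open cover, and we assume in the proofs that $Z$ is affine.

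\'Etale algebras are always finite, and $\deg A$ denotes the dimension of $A$. Over an infinite field $L$, each of them has the form $L[u]/(f)$. For $d\ge1$, let $Z^{[d]}$ be the affine $F$-scheme of finite type whose $L$-points are the pairs $(f,z)$, where $f\in L[u]$ is monic and separable of degree $d$ and $z\in Z(L[u]/(f))$. So $Z^{[d]}(L)\neq\varnothing$ exactly when $Z$ has a point over an \'etale $L$-algebra of degree $d$.

\subsection{Descent of algebras and of points}

The first lemma is the usual combination of weak approximation and Krasner's Lemma; compare \cite[Proposition~2.3]{Zero}.

\begin{lemma}\label{krasner}
Let $L_1,\dots,L_s$ be the completions of a field $L$ at pairwise inequivalent discrete valuations, and let $M$ be an \'etale $L$-algebra. For each $j$, let $D_j$ be an \'etale algebra of constant rank $d$ over $M\otimes_LL_j$. Then there is an \'etale $M$-algebra $D$ of rank $d$ with $D\otimes_LL_j\cong D_j$ for all $j$.
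\end{lemma}

\begin{proof}
We may assume that $M$ is a field. The factors of the algebras $M\otimes_LL_j$ are the completions of $M$ at finitely many inequivalent valuations. Over each factor, present the given algebra by a monic separable polynomial of degree $d$. A monic polynomial over $M$ that is close enough to all of these defines $D$.
\end{proof}

For the fields $F_P$, the next lemma is already used in \cite[Section~2.2]{Zero}. We also need it for branches.

\begin{lemma}\label{algebraic}
Let $L$ be $F_P$ for a point $P\in X$, or $F_\wp$ for a branch $\wp$. If an affine $F$-scheme $Y$ of finite type has an $L$-point, then it has a point over a finite separable extension of $F$ contained in $L$.
\end{lemma}

\begin{proof}
It suffices to find a point over a separable algebraic extension of $F$ inside $L$. If $L=F_P$, then (A) gives a point over $F_P\h$.

Let $\wp$ be a branch at $P$. Applying (A) to the excellent discrete valuation ring $(\wh R_P)_\wp$, we get a point over a finite separable extension $L_0$ of $F_P$ inside $F_\wp$. Let $S$ be the integral closure of $\wh R_P$ in $L_0$, and let $\mathfrak q$ be the prime of $S$ over $\wp$ given by $L_0\subset F_\wp$. Choose $\theta\in\mathfrak q$ outside the other primes over $\wp$. After adding to it $t^j\theta'$, with $\theta'\in S$ a primitive element and $j$ large, we have $L_0=F_P(\theta)$. Let $f\in\wh R_P[u]$ be the minimal polynomial of $\theta$. The completion of $L_0$ at $\mathfrak q$ is $F_\wp$, so exactly one root of $f$ in an algebraic closure of $F_\wp$ is a non-unit. Hence $f(0)\in\wp$ and $f'(0)\notin\wp$.

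The excellent henselian local domain $R_P\h/(\wp\cap R_P\h)$ has integral completion \cite[18.9.2]{EGA}. Therefore $\wp$ is generated by finitely many elements $\pi_j\in R_P\h$. Consider the equation $f(0)=\sum a_j\pi_j$ together with the equations, cleared of denominators, for a point of $Y$ over $F_P[u]/(f)$. Regard the $a_j$, the non-leading coefficients of $f$, and the numerators and common denominator of the point as unknowns. This is a polynomial system over $R_P\h$. Since $\wp$ is closed in $\wh R_P$, a close enough approximation by (A) gives a monic $f_1\in R_P\h[u]$ with
\[
f_1(0)\in\wp,\qquad f_1'(0)\notin\wp,\qquad Y\bigl(F_P\h[u]/(f_1)\bigr)\neq\varnothing .
\]
By Hensel's Lemma $f_1$ has a simple root in $F_\wp$. This root generates a separable extension of $F_P\h$ over which $Y$ has a point.
\end{proof}

\begin{dfn}
Let $L\supseteq F$ be a field. An \'etale $L$-algebra is \emph{admissible} if it is a direct factor of $M\otimes_FL$ for some \'etale $F$-algebra $M$ with $Z(M)\neq\varnothing$.
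\end{dfn}

The scheme $Z$ has a point over every admissible algebra. Admissibility is preserved by finite direct products and by extension of $L$.

\begin{prop}\label{admissible}
Let $A$ be an \'etale $L$-algebra of degree $d\ge1$ with $Z(A)\ne\varnothing$.
\begin{enumerate}[(a)]
\item If $L=F_P$ or $L=F_\wp$, then there is an admissible $L$-algebra of degree $d$.
\item If $L=F_\eta$ for a generic point $\eta$ of $X$, then $A$ itself is admissible.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Lemma~\ref{algebraic}, applied to $Z^{[d]}$, gives a finite separable extension $L_0$ of $F$ inside $L$ and an \'etale $L_0$-algebra $M$ of rank $d$ with $Z(M)\neq\varnothing$. The algebra $M\otimes_{L_0}L$ is a direct factor of $M\otimes_FL$.

(b) By Lemma~\ref{krasner}, $A\cong A_0\otimes_FF_\eta$ for an \'etale $F$-algebra $A_0$. Lemma~\ref{algebraic}, applied to the Weil restriction $R_{A_0/F}(Z_{A_0})$, gives a finite separable extension $L_0$ of $F$ inside $F_\eta$ such that $Z$ has a point over $M=A_0\otimes_FL_0$. Since $F_\eta$ is a factor of $L_0\otimes_FF_\eta$, the algebra $A$ is a factor of $M\otimes_FF_\eta$.
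\end{proof}

\subsection{Modification along a branch}

For a field $L$, let $\mathsf B(L)$ be the Grothendieck ring of \'etale $L$-algebras, with sum given by direct product and multiplication by tensor product. As a group it is free on the isomorphism classes of finite separable field extensions. So two algebras with the same class are isomorphic. If $A$ is an \'etale algebra over a subfield of $F_\wp$, we write $[A]_\wp\in\mathsf B(F_\wp)$ for the class of its base change.

Fix a patching set $\mc P$. Call a family $(\delta_\wp)\in\prod_{\wp\in\mc B}\mathsf B(F_\wp)$ \emph{realizable} if there are an \'etale $F$-algebra $M$ and \'etale $F_P$-algebras $D_P$, for $P\in\mc P$, such that $Z$ has a point over each of them and
\[
\delta_\wp=[D_{P(\wp)}]_\wp-[M]_\wp\qquad\text{for all }\wp\in\mc B.
\]
Taking direct products shows that a sum of realizable families is realizable.

\begin{prop}\label{exchange}
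Let $\wp_0\in\mc B$, and let $A,C,C'$ be \'etale $F_{\wp_0}$-algebras with $\deg C=\deg C'$. Suppose that $A$ is admissible, and that $C$ is a direct factor of $B\otimes_FF_{\wp_0}$ for some \'etale $F$-algebra $B$. Then the family with entry $[A]([C']-[C])$ at $\wp_0$ and entry $0$ elsewhere is realizable.
\end{prop}

\begin{proof}
Write $M_0\otimes_FF_{\wp_0}=A\times A'$ with $Z(M_0)\neq\varnothing$, and write $B\otimes_FF_{\wp_0}=C\times C''$. Put $M=M_0\otimes_FB$ and $P_0=P(\wp_0)$. For $P\ne P_0$ let $D_P=M\otimes_FF_P$. By Lemma~\ref{krasner} there is an \'etale algebra $D_{P_0}$ of rank $\deg B$ over $M_0\otimes_FF_{P_0}$ whose base change to $F_{\wp_0}$ is
\[
\bigl(A\otimes(C'\times C'')\bigr)\times\bigl(A'\otimes(C\times C'')\bigr),
\]
and whose base change to $F_\wp$ is $M\otimes_FF_\wp$ for every other branch $\wp$ at $P_0$. The algebras $M$ and $D_P$ are all $M_0$-algebras, so $Z$ has points over them. They realize the given family.
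\end{proof}

\section{Local-global principles for the index}\label{lgp sec}

The \emph{separable index} $i(Z)$ is the greatest common divisor of the degrees of the finite separable extensions of $F$ over which $Z$ has a point. It is $0$ if there is no such extension. It divides $\deg M$ for every \'etale $F$-algebra $M$ with $Z(M)\neq\varnothing$. For a point, an open set or a branch $\xi$, we put $i_\xi=i(Z_{F_\xi})$. If $\cha F=0$ or $Z$ is smooth, these numbers are the ordinary indices; in the second case this is \cite[Theorem~9.2]{GLL}.

\begin{notation}
Let $\Omega_{\XX,\mc P}=\{F_\xi:\xi\in\mc P\cup\mc U\}$ and $\Omega_\XX=\{F_P:P\in X\}$. For a collection $\Omega$ of overfields of $F$, the pair $(Z,\Omega)$ \emph{satisfies a local-global principle for rational points} if $Z(F)\ne\varnothing$ whenever $Z(L)\neq\varnothing$ for all $L\in\Omega$. For a finite separable extension $E/F$, we denote by $\XX_E$ the normalization of $\XX$ in $E$ and by $\mc P_E$ the preimage of $\mc P$. The members of $\Omega_{\XX_E,\mc P_E}$ are the field factors of the algebras $E\otimes_FL$ with $L\in\Omega_{\XX,\mc P}$, and likewise for $\Omega_{\XX_E}$ (see the proof of \cite[Theorem~3.4]{Zero}).
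\end{notation}

\subsection{The bound with respect to patches and points}

The main step does not use any local-global hypothesis.

\begin{prop}\label{construct}
Let $\mc P$ be a patching set. For each $\xi\in\mc P\cup\mc U\cup\mc B$, suppose that $Z$ has a point over an \'etale $F_\xi$-algebra of degree $d_\xi\geq1$. Put
\[
n=\lcm_{\wp\in\mc B}\bigl(d_\wp\cdot\lcm(d_{P(\wp)},d_{U(\wp)})\bigr).
\]
Then there are \'etale $F$-algebras $E$ and $M$ such that $\deg E=n+\deg M$, $Z(M)\neq\varnothing$, and $Z(E\otimes_FF_\xi)\neq\varnothing$ for all $\xi\in\mc P\cup\mc U$.
\end{prop}

\begin{proof}
Let $A_\xi$ be the given algebras. By Proposition~\ref{admissible}(a), we may assume that the $A_P$ and the $A_\wp$ are admissible. Fix $\wp\in\mc B$, and put $P=P(\wp)$ and $U=U(\wp)$. Since $F_U\subset F_{\eta(\wp)}\subset F_\wp$, Proposition~\ref{admissible}(b) shows that $A_U\otimes F_\wp$ is admissible. Thus
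\[
\alpha=\frac{n}{d_\wp d_P}[A_P]_\wp,\qquad \beta=\frac{n}{d_\wp d_U}[A_U]_\wp,\qquad\gamma=[A_\wp]
\]
are classes of admissible algebras, and $\alpha$ and $\beta$ have the same degree. Let $\varepsilon=d_\wp\cdot1$ be the class of the split algebra of the same degree as $\gamma$. In $\mathsf B(F_\wp)$ we have
\[
\frac n{d_U}[A_U]_\wp-\frac n{d_P}[A_P]_\wp=\varepsilon(\beta-\alpha)
=\beta(\varepsilon-\gamma)+\gamma(\beta-\alpha)+\alpha(\gamma-\varepsilon).
\]
Proposition~\ref{exchange} applies to each of the three terms on the right.

Summing over these terms and over $\wp$, we find that the family of left hand sides is realizable, say by $M$ and $(D_P)$. Put
\[
E_P=A_P^{\,n/d_P}\times D_P,\qquad E_U=A_U^{\,n/d_U}\times(M\otimes_FF_U),
\]
where the exponents denote direct powers. The scheme $Z$ has a point over each of these algebras, and $[E_{P(\wp)}]_\wp=[E_{U(\wp)}]_\wp$ for every $\wp\in\mc B$. By (P), they are all induced by one \'etale $F$-algebra $E$. Its degree is that of $E_U$, namely $n+\deg M$.
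\end{proof}

\begin{thm}\label{main}
Let $F$ be a semi-global field with normal model $\XX$ and patching set $\mc P$, and let $Z$ be an $F$-scheme of finite type. Suppose that $(Z_E,\Omega_{\XX_E,\mc P_E})$ satisfies a local-global principle for rational points for every finite separable extension $E/F$. Then
\[
\lcm_{\xi\in\mc P\cup\mc U}i_\xi\ \Big|\ i(Z)\ \Big|\ \lcm_{\wp\in\mc B}\bigl(i_\wp\cdot\lcm(i_{P(\wp)},i_{U(\wp)})\bigr).
\]
\end{thm}

\begin{proof}
The first divisibility follows by base change. For the second we may assume that all the local indices are non-zero, since otherwise the right hand side is $0$. Fix a prime $\ell$, which may equal $\cha k$. For each $\xi\in\mc P\cup\mc U\cup\mc B$, choose a finite separable extension of $F_\xi$ over which $Z$ has a point, and whose degree $d_\xi$ has the same $\ell$-adic valuation as $i_\xi$. Let $n$, $E$ and $M$ be given by Proposition~\ref{construct}. The hypothesis, applied to each field factor of $E$, shows that $Z(E)\neq\varnothing$. Hence $i(Z)$ divides $\deg E-\deg M=n$. The integer $n$ has the same $\ell$-adic valuation as the asserted bound, and $\ell$ was arbitrary.
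\end{proof}

\begin{cor}\label{square}
In the situation of Theorem~\ref{main}, let $m_{\mc P}$, $m_{\mc U}$ and $m$ be the least common multiples of the $i_\xi$ over $\mc P$, $\mc U$ and $\mc P\cup\mc U$ respectively. Then
\[
m\ \mid\ i(Z)\ \mid\ m_{\mc P}\,m_{\mc U}\ \mid\ m^2 .
\]
If $i_\wp=1$ for every $\wp\in\mc B$, then $i(Z)=m$.
\end{cor}

\begin{proof}
The integer $i_\wp$ divides $\gcd(i_{P(\wp)},i_{U(\wp)})$. So the term for $\wp$ in the theorem divides $i_{P(\wp)}i_{U(\wp)}$.
\end{proof}

We turn to the overfields attached to all points of the closed fiber.

\begin{thm}\label{points}
Let $F$ be a semi-global field with normal model $\XX$, and let $Z$ be an $F$-scheme of finite type. Suppose that $(Z_E,\Omega_{\XX_E})$ satisfies a local-global principle for rational points for every finite separable extension $E/F$. Then
\[
\lcm_{P\in X}i_P\ \Big|\ i(Z)\ \Big|\ \lcm_{\wp}\bigl(i_\wp\cdot\lcm(i_{P(\wp)},i_{\eta(\wp)})\bigr)\ \Big|\ \Bigl(\lcm_{P\in X}i_P\Bigr)^2,
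\]
where $\wp$ runs over the branches at all closed points of $X$.
\end{thm}

\begin{proof}
Only the middle divisibility needs proof, and we may again assume that no local index is $0$. Fix a prime $\ell$. For each point or branch $\xi$, choose $d_\xi$ as in the proof of Theorem~\ref{main}. For each generic point $\eta$ of $X$, apply (S) to $Z^{[d_\eta]}$. This gives disjoint affine open sets $U_\eta\ni\eta$ such that $Z$ has a point over an \'etale $F_{U_\eta}$-algebra of degree $d_\eta$. The complement of their union is a patching set.

Apply Proposition~\ref{construct} with $d_{U_\eta}=d_\eta$. Since $F_U\subset F_P$ for $P\in U$, the scheme $Z$ has points over $E\otimes_FF_P$ and $M\otimes_FF_P$ for every $P\in X$. By hypothesis, $i(Z)$ divides $\deg E$ and $\deg M$, and so it divides $n$. The $\ell$-adic valuation of $n$ is at most that of the asserted bound.
\end{proof}

\begin{cor}
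Let $F$ be a semi-global field with normal model $\XX$. Let $Z$ be a torsor under a connected rational linear algebraic group over $F$, or the variety of parabolic subgroups of a given type in a reductive $F$-group. Then the index of $Z$ divides the square of the least common multiple of the indices of the $Z_{F_P}$, for $P\in X$.
\end{cor}

\begin{proof}
The variety $Z$ is smooth, and both classes of varieties are stable under extension of $F$. For torsors, the local-global principle with respect to $\Omega_\XX$ is \cite[Corollary~6.5]{Torsors}. For varieties of parabolic subgroups, Gille and Parimala \cite[Section~4]{GP} prove it for patching sets that contain the points where components meet, and (S) then gives it for $\Omega_\XX$.
\end{proof}

\subsection{The bound over excellent henselian discrete valuation rings}

In this subsection only, $T$ is excellent and henselian, with completion $\wh T$. Let $\XX$ be a normal model of a one-variable function field $F$ over the fraction field of $T$. As explained in \cite[Section~3.2]{Zero}, $\wh\XX=\XX\times_T\wh T$ is a normal model of a semi-global field $\wh F$. It has the same closed fiber $X$, and the same fields $F_P$ and $F_\wp$.

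\begin{lemma}\label{specialize}
Let $\wh E$ be an \'etale $\wh F$-algebra with $Z(\wh E\otimes_{\wh F}F_P)\ne\varnothing$ for all $P\in X$. Then there is an \'etale $F$-algebra $E$ of the same degree with $Z(E\otimes_FF_P)\neq\varnothing$ for all $P\in X$.
\end{lemma}

\begin{proof}
Apply (A) to $R_{\wh E/\wh F}(Z_{\wh E})$. Each $P\in X$ acquires an affine \'etale neighborhood $V_P\to\wh\XX$, with trivial residue field extension at $P$, and an $F$-morphism $V_P\times_{\wh\XX}\Spec\wh E\to Z$. A neighborhood of a generic point also serves for all but finitely many points of its component. A finite disjoint union therefore gives an \'etale morphism $V\to\wh\XX$ of finite type and an $F$-morphism $V\times_{\wh\XX}\Spec\wh E\to Z$, such that every point of $X$ has a preimage in $V$ with the same residue field.

Choose an affine open $\Spec R\subset\XX$ that meets $X$, and an $R$-scheme $\mc Z$ of finite type with generic fiber $Z$. Put $R'=R\otimes_T\wh T$. There are a non-zero $h\in R'$, a monic $f\in R'[1/h][u]$ with invertible discriminant that defines $\wh E$, and an $R$-morphism
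\[
V\times_{\wh\XX}\Spec\bigl(R'[1/h][u]/(f)\bigr)\longrightarrow\mc Z .
\]
These data, including the \'etale morphism $V\to\wh\XX$, are defined over a finitely generated $T$-subalgebra $T_1\subset\wh T$ \cite[\S8 and 17.7.8]{EGA}. Choose $j\geq1$ with $h\notin t^jR'$. By (A), there is a $T$-homomorphism $T_1\to T$ that is congruent to the inclusion modulo $t^j$.

Base change along this homomorphism gives data $V_0,h_0,f_0$ over $T$. Here $h_0\neq0$, and $V_0\to\XX$ has the same closed fiber as $V\to\wh\XX$. So $\Spec\wh R_P\to\XX$ lifts to $V_0$ for every $P\in X$. Hence $E=F[u]/(f_0)$ has the required property.
\end{proof}

\begin{thm}\label{henselian}
Theorem~\ref{points} holds for one-variable function fields over the fraction field of an excellent henselian discrete valuation ring.
\end{thm}

\begin{proof}
Carry out the construction in the proof of Theorem~\ref{points} over $\wh F$. It gives two \'etale $\wh F$-algebras whose degrees differ by $n$, and over which $Z$ has points after base change to each $F_P$. By Lemma~\ref{specialize} and the hypothesis, $i(Z)$ divides both degrees.
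\end{proof}

\section{Sharpness of the bound}\label{sharp sec}

We return to Notation~\ref{basic}. Our examples satisfy the local-global hypothesis in the following strong form.

\begin{dfn}
An $F$-variety $Z$ has property (LG) if $(Z_E,\Omega_{\mc Y,\mc Q})$ satisfies a local-global principle for rational points for every finite separable extension $E/F$, every normal model $\mc Y$ of $E$, and every patching set $\mc Q$ on $\mc Y$.
\end{dfn}

By (S), the pair $(Z_E,\Omega_{\mc Y})$ then satisfies the principle too. Property (LG) is preserved by finite products.

\subsection{Norm varieties}

Let $M/F$ be a finite separable extension, $M'/M$ a finite Galois extension, and $c\in M^\times$. The \emph{norm variety} $V(M'/M,c)$ is the $F$-variety whose $L$-points are the elements of $M'\otimes_FL$ with norm $c$ in $M\otimes_FL$. It is a torsor under an $F$-torus. We call $[M':M]$ its \emph{degree}, and we call the variety \emph{cyclic} if $M'/M$ is cyclic.

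For normal crossings models, the next lemma also follows from \cite[Theorem~3.1]{Tori}; see \cite{Mishra} for related results.

\begin{lemma}\label{normLG}
Let $V=V(M'/M,c)$. Suppose that $M'\Lambda/\Lambda$ is cyclic whenever $E/F$ is finite and separable, $\wp$ is a branch on a normal model of $E$ with $V(E_\wp)\neq\varnothing$, and $\Lambda$ is a field factor of $M\otimes_FE_\wp$. Then $V$ has property \textup{(LG)}. In particular, cyclic norm varieties have this property.
\end{lemma}

\begin{proof}
Put $G=\Gal(M'/M)$. Fix $E$, a model and a patching set, and let $z_\xi\in V(E_\xi)$ be local points. At a branch $\wp$, the quotient $z_{U(\wp)}/z_{P(\wp)}$ has norm one. By Shapiro's Lemma and Hilbert's Theorem~90, the Tate cohomology group $\wh H^{-1}(G,(M'\otimes_FE_\wp)^\times)$ vanishes. So the quotient equals $\prod_{\sigma\in G}\sigma(u_{\wp,\sigma})/u_{\wp,\sigma}$ for some units $u_{\wp,\sigma}$.

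For fixed $\sigma$, use these units and (P) to glue the free modules of rank one over the algebras $M'\otimes_FE_\xi$. The resulting $M'\otimes_FE$-module has rank one, so it is free. A basis gives units $u_{\xi,\sigma}\in M'\otimes_FE_\xi$ with $u_{\wp,\sigma}=u_{U(\wp),\sigma}/u_{P(\wp),\sigma}$. The elements $z_\xi\prod_\sigma u_{\xi,\sigma}/\sigma(u_{\xi,\sigma})$ have norm $c$ and agree along all branches. By (P) they define a point of $V(E)$.
\end{proof}

\begin{lemma}\label{ellpower}
Let $\ell$ be a prime, and let $Z$ be a finite product of norm varieties whose degrees are powers of $\ell$. Then $i(Z_L)$ is a power of $\ell$ for every field $L\supseteq F$.
\end{lemma}

\begin{proof}
The class of the torsor $Z$ is killed by a power of $\ell$. Choose a finite Galois extension $L'/L$ with $Z(L')\ne\varnothing$. For a prime $\ell'\neq\ell$, let $L''$ be the fixed field of a Sylow $\ell'$-subgroup. The class of $Z_{L''}$ is also killed by $[L':L'']$, so it vanishes. Hence $\ell'\nmid i(Z_L)$.
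\end{proof}

\subsection{Local degrees along a path of valuations}

\begin{notation}\label{path}
For the rest of the paper, $\ell\neq\cha k$ is a prime, $\mc P$ is a patching set, and $P\in\mc P$ is a point at which both $\XX$ and $X_{\mathrm{red}}$ are regular. Let $x,y$ be regular parameters of $R_P$ such that $y$ defines $X_{\mathrm{red}}$ at $P$. Let $\eta$ be the generic point of the component through $P$.

Each non-zero $z\in\wh R_P$ is a finite sum $\sum u_{ij}x^iy^j$ of distinct monomials with unit coefficients. For $r\in[0,1]$, the formula $v_r(z)=\min(ri+j)$ defines the usual monomial valuation. Its value group is $\Gamma_r=\mathbb Z+r\mathbb Z$, and for irrational $r$ its residue field is $k(P)$. Let $F_r$ be the completion of $F$ at $v_r$. Then $F_0=F_\eta$, and $F_P\subset F_r$ for $r>0$. We fix an irrational number $\rho\in(0,1)$.

For a finite extension $\Lambda/F_r$ with value group $\Gamma_\Lambda$, put $d(\Lambda)=[\Lambda:F_r]$ and $e(\Lambda)=[\Gamma_\Lambda:\Gamma_r]$. Thus $e(\Lambda)$ divides $d(\Lambda)$. We say that $\Lambda$ \emph{absorbs} a finite Galois extension $L/F$ if $\ell\nmid[L\Lambda:\Lambda]$.
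\end{notation}

For a finite separable extension $E/F$, let $\Sigma_r$ be the set of extensions of $v_r$ to $E$, so that $E\otimes_FF_r=\prod_{w\in\Sigma_r}E_w$. The next lemma is a form of the continuity of local degrees familiar from Berkovich curves. We give a direct proof.

\begin{lemma}\label{continuity}
Let $E/F$ be finite and separable, let $N/F$ be finite and Galois, and let $r_0\in[0,1]$. For every irrational $r\in[0,1]$ close enough to $r_0$, there is a map $\pi:\Sigma_r\to\Sigma_{r_0}$ with the following properties.
\begin{enumerate}[(a)]
\item $d(E_{w_0})=\sum_{\pi(w)=w_0}d(E_w)$ for every $w_0\in\Sigma_{r_0}$.
\item $e(E_{\pi(w)})$ divides $e(E_w)$.
\item $\Gal(NE_w/E_w)$ is conjugate in $\Gal(N/F)$ to a subgroup of $\Gal(NE_{\pi(w)}/E_{\pi(w)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in E^\times$. The numbers $w(z)$ for $w\in\Sigma_r$, each repeated $d(E_w)$ times, are the valuations of the roots of the characteristic polynomial of $z$. By the Newton polygon, they vary continuously with $r$ when listed in increasing order. Moreover each has the form $\alpha+\beta r$, with $(\alpha,\beta)$ in a finite subset of $\mathbb Q^2$ that depends only on $z$.

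Choose $z_0\in E^\times$ at which the members of $\Sigma_{r_0}$ take distinct values. Let $\pi(w)$ be the member whose value at $z_0$ is closest to $w(z_0)$. For $r$ near $r_0$ this is well defined, and (a) holds. We claim that for each $z\in E^\times$,
\begin{equation}\label{converge}
\max_{w\in\Sigma_r}|w(z)-\pi(w)(z)|\longrightarrow0\qquad\text{as }r\to r_0.
\end{equation}
Otherwise there are $r_j\to r_0$ and $w_j\in\Sigma_{r_j}$, all with the same image $w_0$, such that $w_j(z)$ stays away from $w_0(z)$. The $w_j$ are bounded at each element of $E^\times$, so their limit along a non-principal ultrafilter is a member of $\Sigma_{r_0}$. It agrees with $w_0$ at $z_0$ but not at $z$, which is impossible.

Fix $w_0$, and let $\pi(w)=w_0$. Choose $z_1,\dots,z_s\in E^\times$ whose values generate $\Gamma_{E_{w_0}}$, and write $w(z_j)=\alpha_j+\beta_jr$ as above. Only finitely many pairs $(\alpha_j,\beta_j)$ occur. So \eqref{converge} gives $w_0(z_j)=\alpha_j+\beta_jr_0$ when $r$ is near $r_0$. Let $C\subset(\mathbb Q/\mathbb Z)^2$ be the group generated by these pairs. Evaluation at the irrational number $r$ embeds $C$ in $\Gamma_{E_w}/\Gamma_r$, while evaluation at $r_0$ maps $C$ onto $\Gamma_{E_{w_0}}/\Gamma_{r_0}$. This proves (b).

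Finally, write the fixed field of $\Gal(NE_{w_0}/E_{w_0})$ in $N$ as $F(\theta)$, with $\theta/y$ integral over $R_P$. The minimal polynomial $h\in R_P[u]$ of $\theta$ has a simple root of positive value in $E_{w_0}$. So some $z\in E$ satisfies $w_0(z)>0$ and $w_0(h(z))>2w_0(h'(z))$. By \eqref{converge}, the same inequalities hold for $w$ when $r$ is near $r_0$. Hensel's Lemma then gives a root of $h$ in $E_w$, which proves (c).
\end{proof}

\begin{prop}\label{constant}
Let $L_1\subseteq N$ be finite Galois extensions of $F$. Let $q$ be a power of $\ell$ that divides $[NF_r:F_r]$ for all irrational $r\in[0,1]$. Let $E/F$ be finite and separable. Suppose that for every $r\in[0,1]$ and $w\in\Sigma_r$, at least one of the following holds:
\[
E_w\text{ absorbs }L_1;\qquad L_1E_w\text{ absorbs }N;\qquad q\mid e(E_w).
\]
Let $\phi(r)$ be the sum of the degrees $d(E_w)$ over those $w\in\Sigma_r$ for which $E_w$ absorbs $L_1$. Then the class of $\phi(r)$ modulo $q$ does not depend on $r$.
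\end{prop}

\begin{proof}
Take $r_0$, $r$ and $\pi$ as in Lemma~\ref{continuity}, and let $w_0\in\Sigma_{r_0}$. By part (c) of that lemma, each of the first two conditions passes from $w_0$ to every $w\in\pi^{-1}(w_0)$. If $E_{w_0}$ absorbs $L_1$, part (a) therefore shows that the fiber over $w_0$ contributes $d(E_{w_0})$ to $\phi(r)$.

Suppose that $E_{w_0}$ does not absorb $L_1$, but that $E_w$ does for some $w$ in the fiber. We claim that $q\mid d(E_w)$. If $q\mid e(E_{w_0})$, this follows from part (b). Otherwise $w_0$, and hence $w$, satisfies the second condition. Then $[NE_w:E_w]$ is prime to $\ell$. Since $q$ divides $[NE_w:F_r]$, the claim follows.

Hence $\phi(r)\equiv\phi(r_0)\pmod q$ for all irrational $r$ near $r_0$. As $r_0$ is arbitrary and the irrationals are dense, $\phi$ is locally constant modulo $q$ on the connected set $[0,1]$.
\end{proof}

Two more lemmas are needed. The first detects ramification, and the second confines a norm equation to the patch at $P$.

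\begin{lemma}\label{values}
Let $\Lambda/F_r$ be finite, and let $Q$ be a power of $\ell$. Let $\til\Lambda$ be obtained by adjoining $x^{1/Q}$ and $y^{1/Q}$ to a finite unramified extension of $\Lambda$ that contains $\mu_Q$. Then $\Gamma_{\til\Lambda}=\Gamma_\Lambda+Q^{-1}\Gamma_r$. If this group contains $(\ell Q)^{-1}\Gamma_r$, then $\ell Q$ divides $e(\Lambda)$.
\end{lemma}

\begin{proof}
Consider adjoining one radical $\theta$, with $\theta^Q\in\Lambda'$, to a finite extension $\Lambda'$ of $\Lambda$. Let $s$ be the order of the value of $\theta$ modulo $\Gamma_{\Lambda'}$. Then $\theta^s=z\epsilon$, where $z\in\Lambda'$ and $\epsilon$ is a unit with $\epsilon^{Q/s}\in\Lambda'$. The extension $\Lambda'(\epsilon)/\Lambda'$ is unramified, and $[\Lambda'(\theta):\Lambda'(\epsilon)]\le s$. So the value of $\theta$ generates the new value group over the old one. This gives the first assertion.

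Under the last hypothesis, the image $C$ of $(\ell Q)^{-1}\Gamma_r$ in $\mathbb R/\Gamma_\Lambda$ is a finite $\ell$-group with $C=\ell C$. Thus $C=0$, that is, $(\ell Q)^{-1}\Gamma_r\subseteq\Gamma_\Lambda$.
\end{proof}

\begin{lemma}\label{localize}
Let $M/F$ be a finite separable extension and $c\in M^\times$. There is an element $c^*\in M^\times$ that has the same value as $c$ at every extension of $v_\rho$, and that is an $\ell$-th power in $M\otimes_FF_\xi$ for every $\xi\in\mc P\cup\mc U$ other than $P$.
\end{lemma}

\begin{proof}
Let $D\subset\XX$ be the closure of the prime $(x)$ of $R_P$. It is integral and finite over $T$, hence local. So it is a Cartier divisor that meets $X$ only at $P$. The maps $H^1(\XX,\mc O((j-1)D))\to H^1(\XX,\mc O(jD))$ are surjections of finite $T$-modules, so they are bijective for large $j$. For such $j$, the map $H^0(\XX,\mc O(jD))\to H^0(D,\mc O(jD)|_D)$ is onto. Hence the ring $R=H^0(\XX\smallsetminus D,\mc O)$ contains an element of $x^{-j}R_P^\times$. Multiplying a high power of this element by $t$, we get $h\in tR$ with $v_\rho(h)<0$.

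The generic fiber of $\XX\smallsetminus D$ is affine, so $R$ has fraction field $F$. Write $c=c_1/c_2$ with $c_1,c_2\in M$ integral over $R$, and put
\[
c^*=(1+h^sc_1)/(1+h^sc_2).
\]
For large $s$ this has the required values. For $\xi\neq P$ we have $R\subset\wh R_\xi$, and the finite $\wh R_\xi$-algebra $R[c_1,c_2]\otimes_R\wh R_\xi$ is $t$-adically complete. The numerator and denominator of $c^*$ are congruent to $1$ modulo $t$ in this algebra, so they are $\ell$-th powers.
\end{proof}

\subsection{Construction of the varieties}

We work in either of two situations. The second is needed for residue fields such as $\mathbb C$.

\begin{hyp}\label{cases}
In the setting of Notation~\ref{path}, assume one of the following.
\begin{enumerate}[(a)]
\item The absolute Galois group of $k$ has no element of order $\ell$. We are given a power $n$ of $\ell$ and finite unramified Galois extensions $K_0\subseteq K_1$ of $K$ with $\mu_n\subset K_0$. Let $k_1$ be the residue field of $K_1$, let $a$ be the $\ell$-part of $[k_1k(P):k(P)]$, and put
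\[L_1=FK_1,\qquad L_2=FK_0(y^{1/n}).\]
\item The prime $\ell$ is odd and does not divide the degree of any finite extension of $k$. Put $a=n=\ell$ and
\[L_1=F(\mu_\ell,x^{1/\ell}),\qquad L_2=F(\mu_\ell,y^{1/\ell}).\]
\end{enumerate}
In both cases put $q=an$ and $N=L_1L_2=L_1(y^{1/n})$.
\end{hyp}

The fields $L_1$, $L_2$ and $N$ are Galois over $F$, and $a$ is the $\ell$-part of $[L_1F_P:F_P]$. The extension $L_1F_0/F_0$ is unramified, of degree divisible by $a$. In case (a) this holds because $k_1\cap k(\eta)$ embeds in $k(P)$, and in case (b) because the residue of $x$ in $k(\eta)$ has a simple zero at $P$. For irrational $r$, the value group and residue field of $F_r$ show that $q$ divides $[NF_r:F_r]$.

\begin{prop}\label{barrier}
Under Hypothesis~\ref{cases}, there is a finite product $W$ of norm varieties of $\ell$-power degree, all cyclic in case \textup{(a)}, that has property \textup{(LG)} and satisfies the following.
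\begin{enumerate}[(1)]
\item $W(L_1)\neq\varnothing$, and $W(L_2F_\xi)\neq\varnothing$ for every $\xi\in\mc P\cup\mc U$ other than $P$.
\item Let $\Lambda/F_r$ be a finite separable extension with $W(\Lambda)\neq\varnothing$ and $q\nmid e(\Lambda)$. Then $\Lambda$ absorbs $L_1$, or $L_1\Lambda$ absorbs $N$. In case \textup{(a)}, more precisely, $\Lambda$ absorbs $L_1$ or $L_2$.
\item If $r=\rho$ in \textup{(2)}, then $\Lambda$ absorbs $L_1$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Case} (a). There is a finite unramified Galois extension $K_2\supseteq K_1(\mu_q)$ of $K$ such that every $\sigma\in\Gal(K_2/K)$ with $\sigma^q=1$ is trivial on $K_1$. Indeed, otherwise compactness would give a non-trivial element killed by $q$ in the absolute Galois group of $k$. Put $\til N=FK_2(x^{1/q},y^{1/q})$. This is a Galois extension of $F$ containing $N$.

Let $\mc G$ be the set of elements of $\Gal(\til N/F)$ that have $\ell$-power order and are non-trivial on $L_1$. For $g\in\mc G$, let $M_g\subset M_g'$ be the fixed fields of $g$ and $g^\ell$ in $\til N$. We claim that there are units $\gamma_1,\gamma_2$ of the valuation ring of $K_2$ such that
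\[
c_{g,1}=\gamma_1x^{1/q}\quad\text{and}\quad c_{g,2}=\gamma_2y^{1/q}
\]
lie in $M_g$. To see this, let $\sigma$ be the restriction of $g$ to $K_2$. Its order $o$ is a power of $\ell$ divisible by $q$, and it acts on $\mu_q$ by an exponent $\chi\equiv1\pmod\ell$. The sum $1+\chi+\dots+\chi^{o-1}$ is a product of $\log_\ell o$ factors that are each divisible by $\ell$. Hence every element of $\mu_q$ has norm one in the cyclic extension $K_2/K_2^\sigma$. Apply Hilbert's Theorem~90 to $g(x^{1/q})/x^{1/q}$ and $g(y^{1/q})/y^{1/q}$, and scale by powers of $t$. This gives $\gamma_1$ and $\gamma_2$.

With the notation of Lemma~\ref{localize}, define
\[
V_g=\prod_{j=1,2}V(M_g'/M_g,c_{g,j}),\qquad V_g^*=\prod_{j=1,2}V(M_g'/M_g,c_{g,j}^*),
\]
\[
W=\prod_{g\in\mc G,\ g|_{L_2}\neq1}V_g\ \times\ \prod_{g\in\mc G}V_g^* .
\]
Property (LG) holds by Lemma~\ref{normLG}. If $g$ is non-trivial on $L_i$, then $M_gL_i\supseteq M_g'$, so $V_g$ and $V_g^*$ have $L_i$-points. Moreover $V_g^*(F_\xi)\neq\varnothing$ for $\xi\neq P$. This proves (1).

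Let $\Lambda$ be as in (2), and let $S$ be a Sylow $\ell$-subgroup of $\Gal(\til N\Lambda/\Lambda)\subseteq\Gal(\til N/F)$. Suppose that $g\in S\cap\mc G$ and $V_g(\Lambda)\neq\varnothing$. Then $c_{g,1}$ and $c_{g,2}$ are norms from the field extension $M_g'\Lambda/M_g\Lambda$, which has degree $\ell$. Their values $r/q$ and $1/q$ therefore lie in $\ell\,\Gamma_{\til N\Lambda}$. By Lemma~\ref{values}, this contradicts $q\nmid e(\Lambda)$.

So every element of $S$ is trivial on $L_1$ or on $L_2$. A group is not the union of two proper subgroups, and hence $S$ is trivial on $L_1$ or on $L_2$. This proves (2). If $r=\rho$, the same argument applies to $V_g^*$ and shows that $S\cap\mc G$ is empty. This proves (3).

\emph{Case} (b). Put $F'=F(\mu_\ell)$, so that $\Gal(N/F')\cong(\mathbb Z/\ell)^2$. Let $\mc G$ be the set of elements of this group that are non-trivial on $L_1$. The fixed field $M_g\subset N$ of $g\in\mc G$ contains a monomial $c_g=x^{i/\ell}y^{j/\ell}$ with $i$ and $j$ not both divisible by $\ell$. Define
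\[
W=V(N/F',x)\times V(N/F',y)\times\prod_{g\in\mc G}V(N/M_g,c_g^*).
\]

We check the hypothesis of Lemma~\ref{normLG} for the first two factors; the others are cyclic. A field $\Lambda$ as in that lemma contains $\mu_\ell$. It is complete and discretely valued, and so is its residue field, whose own residue field is finite over $k$. Every element of this last field is an $\ell$-th power. The rank two valuation therefore identifies $\Lambda^\times/\Lambda^{\times\ell}$ with $(\mathbb Z/\ell)^2$. If $N\Lambda/\Lambda$ is not cyclic, then $x$ and $y$ form a basis of this group. The symbol $(x,y)_\ell$ is then non-zero, since its iterated residue is, up to sign, the determinant of this basis. So neither $x$ nor $y$ is a norm from $N\Lambda$, and neither factor has a point over the branch field. Thus $W$ has property (LG).

Over a field $L$ containing $L_1$, the algebra $N\otimes_{F'}L$ is a product of copies of $L[u]/(u^\ell-y)$. In that algebra, $x^{1/\ell}$ has norm $x$, and $u$ has norm $y$ because $\ell$ is odd. So the first two factors of $W$ have $L_1$-points, and by symmetry they have $L_2$-points. The remaining factors have points over $L_1$, since $M_gL_1=N$, and over $F_\xi$ for $\xi\neq P$. This proves (1).

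Let $\Lambda$ be as in (2), and put $S=\Gal(N\Lambda/F'\Lambda)$. If $S$ had order $\ell^2$, the values of the norms $x$ and $y$ would lie in $\ell^2\Gamma_{N\Lambda}$, and Lemma~\ref{values} would give $\ell^2\mid e(\Lambda)$. So $\ell^2\nmid[N\Lambda:\Lambda]$, which implies (2).

Suppose that $r=\rho$ and that $\Lambda$ does not absorb $L_1$. Then $S$ is generated by some $g\in\mc G$, and $c_g^*$ is a norm from the degree $\ell$ extension $N\Lambda/M_g\Lambda$. Its value $(i\rho+j)/\ell$ thus lies in $\ell\,\Gamma_{N\Lambda}=\ell\,\Gamma_\Lambda+\Gamma_\rho$. Since $\rho$ is irrational, this value has order $\ell$ modulo $\Gamma_\rho$. So $\Gamma_\Lambda/\Gamma_\rho$ has an element of order $\ell^2=q$. This contradiction proves (3).
\end{proof}

\begin{prop}\label{example}
Under Hypothesis~\ref{cases}, let $W$ be as in Proposition~\ref{barrier}. There is an $f\in F^\times$ such that $Z=W\times V(N/L_1,f)$ has property \textup{(LG)} and satisfies the following.
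\begin{enumerate}[(1)]
\item $Z$ has points over $N$, over $L_1F_P$, and over $L_2F_\xi$ for every $\xi\in\mc P\cup\mc U$ other than $P$.
\item If a finite separable extension $\Lambda/F_0$ absorbs $L_1$ and $Z(\Lambda)\neq\varnothing$, then $q\mid d(\Lambda)$.
\item $q$ divides $i(Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
The field $\Lambda_0=L_1F_0$ has uniformizer $y$, and its residue field $\kappa$ is finite and separable over $k(\eta)$. In particular $N/L_1$ is cyclic of degree $n$, so $Z$ has property (LG) for any $f$. Choose $\bar f\in k(\eta)$ with $\bar f(P)=1$ that has a simple zero at some place unramified in $\kappa$. Lift it to $f\in R_P$. Then $f$ is an $n$-th power in $F_P$, so $V(N/L_1,f)$ has an $F_P$-point. It has an $L_2$-point because $y$ is an $n$-th power in $L_2$. This proves (1).

The symbol $(y,f)_n$ has order $n$ in the Brauer group of $\Lambda_0$, because $\bar f$ has order $n$ in $\kappa^\times/\kappa^{\times n}$. If $Z(\Lambda)\ne\varnothing$, then $L_1\Lambda$ splits this symbol. Hence $n$ divides $[L_1\Lambda:\Lambda_0]$, and $q=an$ divides $[L_1\Lambda:F_0]$. This proves (2).

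Let $E/F$ be a finite separable extension with $Z(E)\neq\varnothing$. By Proposition~\ref{barrier}(2), we may apply Proposition~\ref{constant} to $E$. Assertion (2) above gives $\phi(0)\equiv0\pmod q$. By Proposition~\ref{barrier}(3), every $w\in\Sigma_\rho$ that does not contribute to $\phi(\rho)$ has $q\mid d(E_w)$. Therefore
\[
[E:F]\equiv\phi(\rho)\equiv\phi(0)\equiv0\pmod q.\qedhere
\]
\end{proof}

\subsection{The possible values of the index}

The first theorem is a converse to Corollary~\ref{square}.

\begin{thm}\label{triples}
Let $a,b,c$ be positive integers with $\lcm(a,b)\mid c\mid ab$. Suppose that $k$ is not formally real, contains a primitive $c$-th root of unity, and has a cyclic extension of degree $a$. Let $F=K(x)$ and $\XX=\mathbb P^1_T$. Let $P$ be the origin of the closed fiber and $U$ its complement. Then there is a projective homogeneous variety $Z$ under a semisimple $F$-group, with property \textup{(LG)}, such that
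\[
i_P=a,\qquad i_U=b,\qquad i(Z)=c.
\]
One may instead take $Z$ to be a torsor under a torus, or a torsor under a connected rational group.
\end{thm}

The hypotheses hold for every triple if $k=\mathbb C((s))$. They hold for $K=\mathbb Q_p$ if $p\equiv1\pmod c$.

\begin{proof}
We first find a product of cyclic norm varieties with these indices. Over any field, a product of smooth varieties with pairwise coprime indices has index equal to the product of these indices. So we may assume that $c>1$ is a power of a prime $\ell$.

By the Artin--Schreier theorem, the absolute Galois group of $k$ is torsion-free. Take $\mc P=\{P\}$, $y=t$ and $n=c/a$. Let $K_1/K$ be unramified and cyclic of degree $a$, and let $K_0$ be its subextension of degree $ab/c$. Then Hypothesis~\ref{cases}(a) holds with $q=c$. The fields $L_1$, $L_2$, $N$ have degrees $a$, $b$, $c$ over $F$, and they keep these degrees over $F_0$ and $F_\rho$. Let $Z$ be given by Proposition~\ref{example}. Parts (1) and (3) of that proposition give $i_P\mid a$, $i_U\mid b$ and $i(Z)=c$.

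Let $\Lambda/F_\rho$ be finite and separable with $Z(\Lambda)\neq\varnothing$. By Proposition~\ref{barrier}(3), either $c\mid d(\Lambda)$ or $\Lambda\supseteq L_1$. In both cases $a\mid d(\Lambda)$. Since $F_P\subset F_\rho$, we get $i_P=a$. Now let $\Lambda/F_0$ be finite and separable with $Z(\Lambda)\ne\varnothing$. By Propositions~\ref{barrier}(2) and~\ref{example}(2), either $c\mid d(\Lambda)$ or $\Lambda\supseteq L_2$. Since $F_U\subset F_0$, we get $i_U=b$.

The variety just constructed is a torsor under a torus. Each of its factors $V(M'/M,z)$ determines a cyclic algebra $A$ of degree $d=[M':M]$ over $M$, and has an $L$-point exactly when $M\otimes_FL$ splits $A$. So we may replace this factor by the Weil restriction to $F$ of the Severi--Brauer variety of $A$. We may also replace it by the corresponding torsor under the rational group $R_{M/F}(\mathrm{PGL}_d)$. Neither replacement changes the class of fields over which $Z$ has a point.
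\end{proof}

The second theorem shows that no restriction on the field or the model lowers the exponent. Note that $\XX$ and $X_{\mathrm{red}}$ are both regular at all but finitely many closed points of $X$.

\begin{thm}\label{every}
Let $F$ be any semi-global field, with normal model $\XX$. Let $\mc P$ be a patching set containing a point $P$ at which $\XX$ and $X_{\mathrm{red}}$ are regular, and let $\ell\neq\cha k$ be an odd prime. Then there are a power $m>1$ of $\ell$ and a torsor $Z$ under an $F$-torus, with property \textup{(LG)}, such that
\[
\lcm_{\xi\in\mc P\cup\mc U}i_\xi=\lcm_{Q\in X}i_Q=m\qquad\text{and}\qquad i(Z)=m^2 .
\]
If $k$ is finite or algebraically closed, one can take $m=\ell$.
\end{thm}

\begin{proof}
We arrange that Hypothesis~\ref{cases} holds with $a=n>1$, and that $n$ is the $\ell$-part of $[L_2:F]$. If $\ell$ divides the degree of no finite extension of $k$, we use case (b). Otherwise we use case (a). This is allowed because $\ell$ is odd, so that no absolute Galois group has an element of order $\ell$. There are two possibilities.

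Suppose that $k(\mu_{\ell^\infty})/k$ is infinite. Let $j$ be minimal such that $\ell$ divides $[k(P)(\mu_{\ell^j}):k(P)]$. Take $K_1=K(\mu_{\ell^j})$, $K_0=K(\mu_\ell)$ and $n=\ell$. Then $a=\ell$.

Suppose that $k(\mu_{\ell^\infty})/k$ is finite. Its Galois group is a finite subgroup of $\mathbb Z_\ell^\times$, so $K_0=K(\mu_{\ell^\infty})$ has degree prime to $\ell$ over $K$. A Sylow $\ell$-subgroup of the absolute Galois group of $k$ is non-trivial and torsion-free, hence infinite. We can therefore choose $K_1\supseteq K_0$ with $a>1$, and we put $n=a$.

In each case let $m=a=n$, and let $Z$ be given by Proposition~\ref{example}. By part (1) of that proposition and Lemma~\ref{ellpower}, $i_\xi$ divides $m$ for all $\xi\in\mc P\cup\mc U$. Hence $i_Q$ divides $m$ for all $Q\in X$. By part (3), $m^2$ divides $i(Z)$. Corollary~\ref{square} and Theorem~\ref{points} now force the asserted equalities.
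\end{proof}

\begin{remark}
In Theorem~\ref{every}, and in Theorem~\ref{triples} when $c=ab$, the upper bound of Theorem~\ref{main} is attained. All these examples have index prime to the residue characteristic. The upper bounds also hold at the residue characteristic, but we do not claim that they are sharp at that prime.
\end{remark}

\end{document}
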